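\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\hN{\widehat N}
\def\eps{\varepsilon}
\def\ball{\mathbb{B}}
\def\Int{\operatorname{int}}
\def\size{\operatorname{size}}

\title{A Seifert--Bolotin theorem for nonholonomic systems\\ with two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonholonomic Chaplygin system with two-dimensional shape space has a periodic reduced orbit on every regular energy level whose Hill region is compact and has nonempty boundary. The same holds on the zero leaf of the nonholonomic momentum map reduction. The Hill region may have any topology, and we assume no invariant measure, conformal factor or smallness of the nonholonomic terms. This extends a classical theorem of Seifert and Bolotin to systems without a variational principle. The brake orbits given by the classical theorem need not exist, and a level may carry only one periodic orbit up to time reversal. The proof combines degree theory for convex curves with a rigidity property of laminations by trajectories.
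\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns periodic motions of reduced nonholonomic systems. Balseiro and Machado Tereza \cite{BM} showed that a nonholonomic system on $Q$ with symmetry group $G$ and enough horizontal gauge momenta reduces to a foliation by {\it Chaplygin-type leaves}
$$(T^*(Q/G),\ \omega_{\rm can}+\hat{\mathcal B}_\mu),$$
where $\hat{\mathcal B}_\mu$ is semi-basic and in general not closed. One aim of such descriptions is to make the results of Hamiltonian mechanics available. This has been possible when the system is {\it hamiltonizable}, that is, when a change of time makes the form closed, and that is an exceptional property. Here we show that one of the basic global theorems of Hamiltonian mechanics holds without it.

Consider a natural Hamiltonian system with potential $V$, and a regular energy $e$ for which the {\it Hill region} $N=\{V\le e\}$ is compact, connected and has nonempty boundary. Then:
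\begin{enumerate}
\item[$(i)$] The trajectories of energy $e$ are the geodesics of the Jacobi metric.
\item[$(ii)$] The flow on the energy level preserves a volume.
\item[$(iii)$] The level carries a periodic orbit, and in fact a {\it brake orbit}, which oscillates between two points of $\partial N$.
\end{enumerate}
Property $(iii)$ is due to Seifert \cite{Seifert48} when $N$ is a ball and to Bolotin \cite{Bolotin} in general; see also \cite{Benci,GZ,Hayashi,Weinstein}. Its proofs rest on $(i)$. For a Chaplygin system the situation is different.
\begin{enumerate}
\item[$(i')$] The reduced equations contain a gyroscopic force quadratic in the velocities, and in general they have no variational principle.
\item[$(ii')$] There is usually no invariant volume, and attractors occur \cite{BMB,GM}.
\item[$(iii')$] Brake orbits may be absent, even in a quadratic potential well (Section \ref{Ss:Well}).
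\end{enumerate}
Our main result, Theorem \ref{T:Main}, is that the existence of periodic orbits survives:
\begin{quote}
{\it If the shape space has dimension two, every regular energy level whose Hill region is compact with nonempty boundary carries a periodic orbit.}
\end{quote}
In particular, on a closed shape space there are periodic orbits at all regular energies between $\min V$ and $\max V$. The boundary is essential: on the torus, the levels above $\max V$ can be free of periodic orbits (Section \ref{Ss:Torus}).

The idea of the proof is to inflate a small disc inside $N$ by a pressure $c$ acting on its boundary. For large $c$ the equilibrium shapes are small ovals, and their algebraic count is a nonzero Euler characteristic. For $c=0$ they are closed trajectories. We arrange the pressure so that the curve cannot touch itself, and can reach the part of $\partial N$ that we leave uncapped only by collapsing onto a brake orbit. The main difficulty is that the curve may become arbitrarily long, since no action functional controls it. Long curves accumulate on a lamination by trajectories. We show that a convex curve wound along such a lamination is pinned by $\partial N$, so that it cannot have been obtained continuously from a small oval.

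Our result and method relate to earlier work as follows.
\begin{itemize}
\item If a Chaplygin system with two degrees of freedom preserves a volume whose density depends only on the shape, Chaplygin's multiplier theorem makes it a natural Hamiltonian system \cite{Chaplygin,GM}, and $(iii)$ applies. Otherwise the general existence results known to us are local, such as the reversible Lyapunov theorem \cite{Devaney}. There can be no such theorem for arbitrary flows, even on $S^3$ \cite{Kuperberg}.
\item Passing from small circles to a closed geodesic through curves of prescribed curvature is in the spirit of Poincar\'e's isoperimetric approach \cite{Poincare}. The count of short orbits goes back to Seifert and Fuller \cite{Seifert50,Fuller}. Degree theories for closed curves of prescribed curvature were developed by Schneider \cite{Schneider} and by Rosenberg and Smith \cite{RS}, where compactness comes from curvature hypotheses. We have no such hypotheses, and Proposition \ref{P:Pinning} takes their place.
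\end{itemize}

Section \ref{S:Systems} states the theorem and describes the trajectories near $\partial N$. Section \ref{S:Convex} studies long convex curves, and Section \ref{S:Inflation} constructs the family of inflated curves. The proof is completed in Section \ref{S:Proof}, and Section \ref{S:Examples} contains examples.

\section{Reduced nonholonomic systems on surfaces}\label{S:Systems}

\subsection{The equations and the main theorem}

Let $\Sigma$ be a surface with a Riemannian metric, $V$ a function on $\Sigma$ and $F:T\Sigma\to T\Sigma$ a fibre-preserving map, all smooth. We consider
\begin{equation}\label{Eq:System}
\nabla_{\dot q}\dot q=-\operatorname{grad}V+F(q,\dot q),\qquad F(q,-v)=F(q,v),\qquad \langle F(q,v),v\rangle=0 .
\end{equation}
The energy $\frac12|\dot q|^2+V$ is conserved, $F(q,0)=0$, and $q(-t)$ is a solution whenever $q(t)$ is.

\begin{definition}
A {\it Hill region} of energy $e$ is a connected component $N$ of $\{V\le e\}$. It is {\it regular} if $dV\neq0$ on $\partial N:=N\cap\{V=e\}$. A periodic orbit of energy $e$ is {\it simple} if it traces either an embedded circle in $\Int N$ or an embedded arc with both ends on $\partial N$.
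\end{definition}

\begin{theorem}\label{T:Main}
Let $N$ be a compact regular Hill region of energy $e$ for \eqref{Eq:System}, with $\partial N\ne\emptyset$. Then there is a periodic orbit of energy $e$ in $N$. If $N$ is orientable, there is a simple one.
\end{theorem}

\begin{corollary}\label{C:NH}
Suppose that $\dim Q/G=2$, and consider any of the following:
\begin{enumerate}
\item[$(i)$] the reduction of a $G$-Chaplygin system of mechanical type;
\item[$(ii)$] the zero leaf $J_{\rm nh}^{-1}(0)/G$ of the momentum map reduction of \cite[Secs.~3--4]{BM};
\item[$(iii)$] the reduced common zero level of the $D$-momenta of \cite[Sec.~5]{BM}.
\end{enumerate}
Then every compact connected component of an energy level that contains a point of zero velocity contains an equilibrium or a periodic orbit.
\end{corollary}

\begin{proof}
By \cite{BM}, $(ii)$ and $(iii)$ are reductions of Chaplygin systems. By \cite{Koiller}, such a reduction is given on $T^*(Q/G)$ by ${\bf i}_X(\omega_{\rm can}+\mathcal B)=d\mathcal H$, where $\mathcal H$ is of mechanical type and $\mathcal B$ is semi-basic and linear in the momenta. The form $\mathcal B$ adds the force $\pm{\bf i}_{\dot q}\mathcal B$, which is quadratic in $\dot q$ and does no work. So the equations are of the form \eqref{Eq:System}. If the Hill region is not regular, the component contains an equilibrium. Otherwise Theorem \ref{T:Main} applies.
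\end{proof}

Passing to the orientation cover, we take $N$ oriented. All trajectories below have energy $e$. They are the orbits of a flow without zeros on a compact $3$-manifold.

By uniqueness and reversibility, two trajectories that meet in $\Int N$ either {\it cross} transversally or trace the same curve. A trajectory that reaches $\partial N$ twice is periodic, and a periodic orbit that does not cross itself is simple. We argue by contradiction, and assume until the end of Section \ref{S:Proof} that
\begin{equation}\tag{H}\label{H}
\text{there is no simple periodic orbit in }N.
\end{equation}

\subsection{Trajectories near the Hill boundary}

\begin{lemma}\label{L:Collar}
For small $d>0$, each component of $\partial N$ has a collar with positively oriented coordinates $(x,y)\in(\R/L\mathbb Z)\times[0,d]$, with $y=0$ on $\partial N$, in which the following hold.
\begin{enumerate}
\item[$(i)$] Vertical lines are trajectories, and $\ddot y\ge\frac12$ along every trajectory.
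\item[$(ii)$] A trajectory with direction $(\cos\varphi,\sin\varphi)$ has Euclidean curvature $M\cos\varphi/y$. Here $M$ is a smooth function of $(x,\sqrt y,\varphi)$, with $M=\frac12$ at $y=0$ and $\frac14\le M\le1$.
\item[$(iii)$] There is $d_1>0$ such that, if $y$ has a minimum in $(0,d_1)$ along a trajectory, then this trajectory is crossed by every different trajectory that passes sufficiently close to the minimum with sufficiently close velocity.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution that starts at rest on $\partial N$ is even in $t$. It is therefore a smooth function of its initial point and of $y=t^2/2$, with $\partial_yq=-\operatorname{grad}V$ at $y=0$. Let $x$ parametrize the initial point so that $|\partial_xq|=|\operatorname{grad}V|$. At $y=0$ the acceleration is $(0,1)$, which gives $(i)$.

On the energy level $\dot x^2+\dot y^2=2y(1+O(y))$. Hence $y$ times the curvature $(\dot x\ddot y-\dot y\ddot x)/(\dot x^2+\dot y^2)^{3/2}$ is smooth in $(x,\sqrt y,\varphi)$ and equals $\frac12\cos\varphi$ at $y=0$. It vanishes when $\cos\varphi=0$, by $(i)$. This gives $(ii)$.

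For $(iii)$, write the trajectory as a graph, so that $y''=(1+y'^2)M/y$, and rescale by the minimal height. As this height tends to $0$, the equation converges in $C^1_{\rm loc}$ to $y''=(1+y'^2)/2y$, whose solutions are $b+(x-x_0)^2/4b$. Along $1+x^2/4$ the linearized equation has the solution $1-x^2/4$, which vanishes at $\pm2$. By Sturm's theorem, if the height is small, every nonzero solution of the linearized equation has a simple zero in $(-3,3)$. So does the difference between the trajectory and any sufficiently close one.
\end{proof}

Property $(iii)$ expresses the familiar presence of conjugate points near the Hill boundary; compare \cite{Montgomery}.

\subsection{Capping all boundary components but one}\label{Ss:Caps}

Fix a component $\Gamma$ of $\partial N$, with collar $C$, and glue a disc to each of the others. The resulting surface $\hN$ has boundary $\Gamma$, so
$$\chi(\hN)=1-2\,\mathrm{genus}(\hN)\neq0 .$$
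Give $\hN$ an auxiliary metric that is $dx^2+dy^2$ on $C$, and that makes each other collar, together with its cap, a Euclidean disc with polar radius $1+y$. From now on, lengths, angles and geodesics refer to this metric.

For an oriented curve, let ${\bf t}$ be the unit tangent and $\kappa$ the geodesic curvature, positive for left turns. The trajectories in $\Int N$ are the solutions of an equation $\kappa=\lambda(q,{\bf t})$, with $\lambda(q,-{\bf t})=-\lambda(q,{\bf t})$.

For small $\eps>0$, let $\lambda_\eps$ be obtained by multiplying $\lambda$, on the capped collars, by a cut-off function of $y$ with values in $[0,1]$ that is $0$ for $y\le\eps$ and $1$ for $y\ge2\eps$. On the caps put $\lambda_\eps=0$. The solutions of $\kappa=\lambda_\eps$ in $\Int\hN$ are called {\it paths}. Define the {\it weight}
$$w=y\ \text{ on }C,\qquad w=\max(y,\eps)\ \text{ on the other collars and caps},\qquad w=d\ \text{ elsewhere}.$$
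It is $1$-Lipschitz, and $|\lambda_\eps|\le a/w$ with $a$ independent of $\eps$.

Fix a continuous function $\vartheta:\hN\to[0,1]$ that is $0$ on the caps and for $y\le d/2$, and $1$ for $y\ge 3d/4$ and outside the collars and caps. Put $\size(\gamma)=\int_\gamma\vartheta\,ds$.

\begin{lemma}\label{L:NoShort}
\begin{enumerate}
\item[$(i)$] A maximal half-path of finite size ends on $\Gamma$.
\item[$(ii)$] For every $R$ and all sufficiently small $\eps$, every closed path, and every path with both ends on $\Gamma$, either crosses itself or has size greater than $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a collar or cap, a point of tangency with a level circle of $y$ is a nondegenerate minimum of $y$, both for trajectories and for straight lines. So the same is true for paths. Hence no path stays forever in a collar or cap, and a path in $\{y\le3d/4\}$ either ends on $\Gamma$ or returns to $y=d$, gaining size at least $d/4$. This proves $(i)$.

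Suppose that $(ii)$ fails along a sequence $\eps\to0$. By \eqref{H}, each of the offending paths meets the region where $\lambda_\eps\ne\lambda$ or a cap. It therefore contains an arc of a trajectory that leaves the collars and has both ends at height at most $2\eps$. These arcs have size at most $R$, so by Lemma \ref{L:Collar}$(i)$ they are run in bounded time. A subsequence converges to a trajectory from $\partial N$ to $\partial N$ that does not cross itself. This contradicts \eqref{H}.
\end{proof}

\section{Convex curves and laminations}\label{S:Convex}

A {\it disc curve} is an embedded closed $C^2$ curve in $\Int\hN$ that bounds a disc $D$ on its left. We write $E=\hN\setminus\Int D$, and call the curve {\it convex} if $\delta:=\kappa-\lambda_\eps\ge0$.

In an oriented chart $(\xi,u)$, the paths that are graphs solve a single equation $u''=P(\xi,u,u')$, whichever way they are traversed. A graph with defect $\delta$ satisfies
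\begin{equation}\label{Eq:Graph}
u''=P(\xi,u,u')\pm\delta\,W(\xi,u,u'),\qquad W>0,
\end{equation}
with the sign $+$ when $\xi$ increases along the curve. In particular, {\it an arc that is a $C^1$-limit of convex arcs with each of its two orientations is a path}.

We also use the following fact. On an embedded curve of bounded curvature, the tangent lines at nearby points are nearly parallel, uniformly in the curve. Otherwise the branches through the two points would cross.

\subsection{Limits of long curves}

\begin{lemma}\label{L:Limit}
Let $\gamma_n$ be convex disc curves. Either fix $\eps$ and put $O=\Int\hN$, or let $\eps=\eps_n\to0$ and put $O=\Int N$. Suppose that the curvatures are locally uniformly bounded in $O$, and that the length of $\gamma_n$ in some compact subset of $O$ tends to infinity. Then, along a subsequence, there is a maximal path $g$ in $O$ (a trajectory, in the second case) such that every compact arc of $g$, with either orientation, is a $C^1$-limit of arcs of $\gamma_n$. This $g$ does not cross itself.
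\end{lemma}

\begin{proof}
Parametrize $\gamma_n$ by arclength. The $1$-Lipschitz maps $\R\to\hN$ form a compact space under locally uniform convergence. By the pigeonhole principle there are parameters $s_n,s_n'$, mapped into the compact subset and at distance tending to infinity along $\gamma_n$, such that $\gamma_n(s_n+\cdot)$ and $\gamma_n(s'_n+\cdot)$ have the same limit. Let $g$ be its restriction to the largest interval about $0$ that is mapped into $O$. There the convergence is $C^1_{\rm loc}$.

Over a compact subinterval, the two arcs are disjoint graphs with the same orientation in a thin immersed tubular neighbourhood of $g$. Both have $D$ on their left, so $\gamma_n$ also passes between them in the opposite direction. This third branch cannot cross the other two, and its curvature bound prevents it from turning back. So it converges to $g$ with the opposite orientation, and $g$ is a path. A self-crossing of $g$ would give one of $\gamma_n$.
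\end{proof}

\begin{lemma}\label{L:Lamination}
In the second case of Lemma \ref{L:Limit}, the flow has a non-periodic minimal set whose projection $\Lambda$ is a compact subset of $\Int N$ and whose trajectories do not cross. Every compact arc of these trajectories, with either orientation, is a $C^1$-limit of arcs of $\gamma_n$.
\end{lemma}

\begin{proof}
By \eqref{H}, $g$ does not have both ends on $\partial N$. So one half of it is a half-orbit that stays over $\Int N$ for all time. Choose a minimal set in its limit set. The arcs in $\Int N$ of its trajectories are limits of arcs of $g$. Thus they do not cross, and they are approximated by $\gamma_n$ with both orientations. By \eqref{H} the minimal set is not periodic.

Suppose that one of its trajectories enters $\{y<d_1\}$ in some collar. There $y$ attains a minimum. The orbit is recurrent and reaches $\partial N$ at most once, so we may take this minimum to be positive. By recurrence and Lemma \ref{L:Collar}$(iii)$, the trajectory crosses itself, a contradiction.
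\end{proof}

Thus $\Lambda$ is a lamination in which no leaf is closed and every half-leaf is dense. It has no isolated leaf. It is also nowhere dense, because its frontier is a nonempty closed union of leaves.

\subsection{Pinning}

Let $\mathcal N\subset\Int N$ be a compact neighbourhood of $\Lambda$ and let $K>0$. Denote by $\mathcal C$ the set of embedded closed $C^2$ curves in $\Int\hN$ that satisfy
$$0<\kappa-\lambda<K\quad\text{at all their points in }\mathcal N .$$
It is open in the $C^2$ topology, so its connected components are path-connected.

\begin{proposition}\label{P:Pinning}
Let $\Lambda$ and $\gamma_n$ be as in Lemma \ref{L:Lamination}, and suppose that $\gamma_n\in\mathcal C$. For every $T$ and all large $n$, every curve in the component of $\gamma_n$ in $\mathcal C$ has length greater than $T$.
\end{proposition}

\begin{proof}
{\it Step 1: a maximum principle.} An invariant probability measure on the minimal set induces a measure $\nu$ on the transversals to $\Lambda$, invariant under sliding along leaves. It has no atoms, and it is positive on every open transversal that meets $\Lambda$.

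Consider a continuous family $\gamma_\tau(s)$ of arcs of curves in $\mathcal C$, parametrized by a rectangle and nowhere orthogonal to $\Lambda$. Near a parameter with $\gamma_\tau(s)\in\Lambda$, take a small flow box and orient its plaques to make an acute angle with the arc. Consider the $\nu$-measure of the plaques that lie to the right of $\gamma_\tau(s)$. Near the other parameters take constant functions. These local functions differ by constants on overlaps, so they define a continuous function $f(\tau,s)$, unique up to a constant. It measures displacement to the left across $\Lambda$.

Call a value of $f$ {\it exceptional} if it is taken at a point off $\Lambda$, or on a leaf that is not accumulated by $\Lambda$ from the left. A flow box has countably many gaps, so there are countably many exceptional values. We claim that
\begin{equation}\label{Eq:Max}
f(\tau,\cdot)\text{ has no interior local maximum with a non-exceptional value.}
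\end{equation}
Indeed, at such a point the arc is transverse to a leaf, or tangent to it with $\kappa>\lambda$. In both cases it has points arbitrarily nearby that lie to the left of the leaf, and $f$ is larger there.

\medskip
{\it Step 2: the region around $\Gamma$.} Fix a small $\beta>0$ with the following property. At two points within $10\beta$ of each other and of $\Lambda$, lying both on $\Lambda$ or both on one curve of $\mathcal C$, the tangent lines differ by less than $1/100$.

The component of $\hN\setminus\Lambda$ that contains $\Gamma$ consists of a compact nucleus and finitely many arms, each bounded by two asymptotic half-leaves. This is the decomposition of Dippolito \cite{Dippolito}. To obtain it, take finitely many disjoint transversals that meet every leaf and have their ends off $\Lambda$, and cut the component along the intervals of these transversals that have both ends on $\Lambda$. Two leaves that are very close on one transversal stay close until the next. So all but finitely many pieces are thin rectangles, and the infinite chains of rectangles are the arms.

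Cut each arm by a geodesic segment of length less than $\beta$, nearly orthogonal to its sides. We obtain a compact surface $H$. Its boundary consists of $\Gamma$ and of circles made alternately of leaf arcs, the {\it sides}, and of these segments, the {\it gates}. Moreover $H\cap\Lambda$ is the union of the sides. We orient each side with $H$ on its left.

Each side is accumulated by leaves from outside $H$. Attach to it a strip of width less than $\beta$ bounded by a parallel leaf arc, its {\it margin}, and prolong the gates across the margins. We take the margins pairwise disjoint. The enlarged surface $H'$ retracts onto $H$. Let $u\ge0$ be the function on $H'$ that vanishes on $H$ and, in a margin, is the $\nu$-measure of the leaves between the point and $H$.

\medskip
{\it Step 3: two marked arcs.} Choose a leaf arc of length greater than $2T$ that is $\beta$-dense in $\Lambda$, runs through the interior of every margin, and has its ends off the gates. Next to it choose a strip $B$ of positive $\nu$-measure, bounded by two parallel leaf arcs and two transversal ends. We take $B$ so thin that it has the same properties, and that any arc of a curve of $\mathcal C$ running through $B$ from end to end is a graph making an angle less than $1/100$ with the leaves. In each margin we single out one run of $B$.

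Picture $B$ as horizontal. Choose leaf arcs $b_1$ above $b_2$ in its interior, and $\eta>0$ such that the parts of $B$ above $b_1$ and below $b_2$ have measure greater than $5\eta$. Orient $b_1$ to the right and $b_2$ to the left. Then moving to the left means moving up for $b_1$ and down for $b_2$.

Prolong each $b_i$ along its leaf, in both directions, so that it begins and ends with a {\it pass}. A pass is a run through a margin from gate to gate, with $H$ on the left and $u<\eta$, that lies between $H$ and the chosen run of $B$. Such runs exist by minimality. If $\Lambda$ is orientable, one uses here that $H$ lies on opposite sides of the two leaves that meet a gate.

For large $n$ the curve $\gamma_n$ contains two arcs $A_1,A_2$ that are $C^1$-close to these prolonged arcs. Each $A_i$ consists of a first pass, a middle part containing a run $\alpha_i$ through $B$, and a last pass. We may assume that $\alpha_1$ lies above $\alpha_2$, that $\alpha_i$ is within measure $\eta$ of $b_i$, and that $|f|<\eta$ on $A_i$.

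\medskip
{\it Step 4: following the arcs.} Let $\gamma_\tau$, $0\le\tau\le1$, be a continuous family in $\mathcal C$ that starts at $\gamma_n$. Suppose that on $[0,\tau_1]$ the runs $\alpha_1,\alpha_2$ continue as arcs of $\gamma_\tau$ that traverse $B$ from end to end. We shall show that they do not touch the long sides of $B$. The set of such $\tau_1$ is then open and closed. So the final curve traverses $B$, and the proposition follows.

For $\tau\le\tau_1$, the arc $\alpha_1$ passes near every point of $\Lambda$ and is nearly parallel to the leaves. By the choice of $\beta$, {\it all} of $\gamma_\tau$ is nearly parallel to the leaves wherever it is within $\beta$ of $\Lambda$. In particular $\gamma_\tau$ is never orthogonal to $\Lambda$, and it is transverse to the gates.

The arc $\alpha_1$ contains a wall across each margin, from gate to gate. A pass cannot meet a wall, because $\gamma_\tau$ is embedded, and it cannot become tangent to a gate. So the four passes continue on $[0,\tau_1]$ as arcs in $H'$ with their ends on the same gates. They may move deep into $H$. In this way each $A_i$ continues to a family of arcs parametrized by a rectangle $\mathcal R_i$, and $f$ is defined on $\mathcal R_i$.

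\medskip
{\it Step 5: the passes act as barriers.} Let $\mathcal T\subset\mathcal R_i$ be the subrectangle that corresponds to a pass. In a margin the curve runs either along the oriented side or against it. The function equal to $f+u$ in the first case, to $f-u$ in the second, and to $f$ over $H$, is locally constant on $\mathcal T$. Let $f_{\mathcal T}$ be its value. At $\tau=0$ we see that $f_{\mathcal T}<2\eta$. At the points of $\mathcal T$ where $f>f_{\mathcal T}$, the curve is in a margin and runs against its side.

We claim that no component of $\{f>f_{\mathcal T}\}\cap\mathcal T$ meets both the entry edge and the exit edge of $\mathcal T$. Otherwise there is a path in $\mathcal T$ between these edges that is mapped into the margin of a single side $\ell'$, and runs from its terminal gate to its initial gate. This path is homotopic in $H'$, with its ends on the gates, to the pass at $\tau=0$, which follows a side $\ell$ in the positive direction. Hence the loop formed by $\ell$, $\ell'$ and the gates joining them is contractible in $H'$. This loop is a boundary circle of $H$, run once if $\ell'\ne\ell$ and twice if $\ell'=\ell$. But $H$ has the further boundary component $\Gamma$, so it is not a disc, and its boundary circles have infinite order in $\pi_1(H)$. This proves the claim.

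\medskip
{\it Step 6: conclusion.} Choose a non-exceptional value $\eta_*\in(2\eta,3\eta)$. From $\{f\ge\eta_*\}\subset\mathcal R_i$ remove two subsets. In the first pass, remove the points whose component of $\{f>f_{\mathcal T}\}\cap\mathcal T$ meets the entry edge. In the last pass, remove those whose component meets the exit edge. By Step 5, the remaining set $\mathcal A$ is compact, is open in $\{f\ge\eta_*\}$, and contains every point of the middle part with $f\ge\eta_*$. It meets neither $\tau=0$ nor the two outer edges of $\mathcal R_i$.

If $\mathcal A$ were nonempty, take a point of $\mathcal A$ with least $\tau$. Near this point $f<\eta_*$ at earlier times. So it is an interior local maximum of $f(\tau,\cdot)$ with value $\eta_*$, contrary to \eqref{Eq:Max}.

Thus $f<3\eta$ on the middle parts. It follows that $\alpha_1$ stays less than $5\eta$ above $b_1$, and $\alpha_2$ less than $5\eta$ below $b_2$, in measure. Since $\alpha_1$ remains above $\alpha_2$, neither touches a long side of $B$.
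\end{proof}

\section{Inflating a disc}\label{S:Inflation}

\subsection{The equation}

We fix a constant $\rho>0$, small in terms of $a$, $d$ and the Riemannian surface $\hN$, and independent of $\eps$. Let $\gamma$ be a disc curve and $p\in\gamma$. For a short geodesic segment from $p$ to another point of $\gamma$, let $l$ be its length and $\psi$ its angle at $p$ with the right normal of $\gamma$. Define
$$h(p)=\min\Big\{1,\ \inf\Big(\frac{l}{\rho\, w(p)}+\psi\Big)\Big\}.$$
Points adjacent to $p$ along $\gamma$ give $\psi$ close to $\pi/2>1$, so they do not contribute. Hence $h$ is positive, and it depends continuously on $p$ and on the embedded curve in the $C^1$ topology.

We have $h(p)<1$ exactly when there is a {\it short chord} from $p$. By this we mean a segment in $E$ that meets $\gamma$ only at its ends and has $l/\rho w(p)+\psi<1$. Since $w$ is $1$-Lipschitz and $\rho$ is small, we have:
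\begin{equation}\label{Eq:Disjoint}
\begin{gathered}
\text{a short chord from $p$ is disjoint from every short chord}\\
\text{that starts outside the ball }\ball(p,5\rho w(p)).
\end{gathered}
\end{equation}

Define a positive function $\omega$ on unit tangent vectors by
$$\omega=\frac{\sin^2\varphi}{d}+\frac{\cos^2\varphi}{y}\quad\text{over }C,\qquad \omega=\frac1w\quad\text{elsewhere}.$$
It is locally Lipschitz, even in ${\bf t}$, and at most $1/w$. A {\it solution} with pressure $c\ge0$ is a disc curve that satisfies
\begin{equation}\label{Eq:Inflation}
\kappa=\lambda_\eps+c\,\omega\,h .
\end{equation}
Solutions are convex, with $\delta>0$ when $c>0$, and $|\kappa|\le(a+c)/w$. The factor $h$ switches off the pressure where two branches are about to touch across $E$. The factor $\omega$ keeps the pressure bounded on vertical branches near $\Gamma$.

\subsection{Solutions with large pressure}

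Put $U=\{y<d/2\}\subset C$. In this subsection ``$c$ large'' is always independent of $\eps$.

\begin{lemma}\label{L:Free}
Consider an injective arc of a solution on which $h=1$.
\begin{enumerate}
\item[$(i)$] If $c$ is large and the arc passes through $p\notin U$, its length is less than $\rho w(p)/100$.
\item[$(ii)$] If the arc lies in $C$ and $c>0$, there is a function $\Phi(y,\varphi)$ with $|\Phi|\le d/c$ such that
\begin{equation}\label{Eq:Drift}
\frac{d}{ds}(x-\Phi)\le-\frac{M\cos^2\varphi}{c\,y\,\omega}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Magnify distances at $p$ by $c/w(p)$. As $c\to\infty$ the equation approaches, uniformly in $p$ and $\eps$, the plane equation $d\varphi/ds=w(p)\,\omega(p,\varphi)$. Its right side is $\pi$-periodic with values in $[\frac12,1]$, so its solutions are closed strictly convex ovals of length at most $4\pi$. If the arc went twice around such an oval, it would have two distinct branches at distance $o(w(p)/c)$, and $h$ would be less than $1$ on the inner one. So its length is $O(w(p)/c)$.

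$(ii)$ Regard $\omega$ as a function of $y$ and $\sigma=\sin\varphi$, and put
$$\Phi=\int_0^\sigma\frac{d\sigma'}{c\,\omega(y,\sigma')}.$$
Since $\omega\ge1/d$, we have $|\Phi|\le d/c$. Since $\omega$ is nonincreasing in $y$, we have $\sigma\,\partial_y\Phi\ge0$. Finally $d\varphi/ds=M\cos\varphi/y+c\omega$ gives
$$\frac{d\Phi}{ds}=\cos\varphi+\frac{M\cos^2\varphi}{c\,y\,\omega}+\sigma\,\partial_y\Phi .\qedhere$$
\end{proof}

\begin{proposition}\label{P:Large}
There is $c_0$, independent of $\eps$, such that every solution with $c\ge c_0$ has $h\equiv1$, meets $\hN\setminus C$, and has length less than $\rho d$.
\end{proposition}

\begin{proof}
{\it Step 1: no short chord cuts a disc off $E$.} Suppose that a short chord $J$ from $p$ and an arc $\alpha\subset\gamma$ bound a disc $\Delta\subset E$. Put $r=\rho w(p)$. In this step we lift $\Delta$ to the universal cover of $\hN$ and measure distances there.

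We first show that $\alpha$ leaves $\ball(p,20r)$, by an argument in the style of Pestov and Ionin \cite{PI}. If it does not, then $\Delta$ lies in this ball. Let $o$ be the point at distance $r'=\sqrt\rho\,w(p)$ from both ends of $J$, on the side of $J$ opposite to $\Delta$. The circle about $o$ through these ends makes an angle $O(\sqrt\rho)$ with $J$, whereas $\alpha$ leaves $p$ at an angle of at least $\pi/2-1$ from the line of $J$. So the distance from $o$ attains its maximum on $\Delta$ at an interior point of $\alpha$. There $\kappa\le-1/2r'$, because $\Delta$ is on the right of $\alpha$. For small $\rho$ this contradicts $\kappa\ge-a/w$.

Among all such pairs $(J,\alpha)$, choose one for which the length of $\alpha$ is within $\rho\min_\gamma w$ of the infimum. By \eqref{Eq:Disjoint}, a short chord from a point of $\alpha\setminus\ball(p,5r)$ would stay in $\Delta$. It would cut off a disc whose arc is shorter than $\alpha$ by at least $4r$. Hence $h=1$ on $\alpha\setminus\ball(p,5r)$.

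If $\alpha$ is not contained in $C$, then $\alpha\setminus\ball(p,5r)$ contains an arc that violates Lemma \ref{L:Free}$(i)$. One can take an arc from $y=7d/8$ to $y=d$ when $p\in C$ has $y<3d/4$, and an arc from radius $5r$ to radius $20r$ otherwise.

If $\alpha\subset C$, then $\Delta$ lifts to the plane of $(x,y)$. One of the four functions $\pm x\pm y$ attains its maximum on $\Delta$ at a point of $\alpha$ outside $\ball(p,5r)$. At that point $\kappa\le0$, $h=1$ and $\cos^2\varphi=\frac12$. But then \eqref{Eq:Inflation} gives $\kappa\ge(c/2-1)/y>0$, a contradiction.

\medskip
{\it Step 2: there are no short chords.} Suppose that there is one. Cut $E$ along it and keep the piece $\Pi$ that contains $\Gamma$. Each chord on $\partial\Pi$, with starting point $p_j$, determines a ball $\ball(p_j,5\rho w(p_j))$. As long as a short chord starts on $\gamma\cap\partial\Pi$ outside these balls, cut along it and keep the piece containing $\Gamma$. The new chord lies in $\Pi$ by \eqref{Eq:Disjoint}. The starting points are separated along $\gamma$ by at least $4\rho\min_\gamma w$, so the process stops. At the end, $h=1$ on $\gamma\cap\partial\Pi$ outside the balls.

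By Step 1 the chords are disjoint essential arcs of $E$. They fall into a number of isotopy classes bounded in terms of the genus. Since $\Pi$ is not a rectangle, it is adjacent to at most two chords of each class. So there are at most $k$ balls, where $k$ depends only on the genus, and we may assume that $\rho$ was chosen small in terms of $k$.

Let $Z\ne\Gamma$ be a boundary circle of $\Pi$. We thicken the chords slightly so that $Z$ is embedded. It contains a chord. By Lemma \ref{L:Free}$(i)$, every point of $Z\setminus U$ is within $\rho d$ of one of the balls. As $Z$ is connected, either it has diameter at most $12k\rho d$ or it lies in $C$. So $Z$ is contractible, or it is a circle in $C$ parallel to $\Gamma$.

If $Z$ is contractible, it bounds a disc on the side away from $\Pi$. That disc contains $D$ and the chords of $Z$. Then such a chord cuts a disc off $E$, contrary to Step 1.

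If $Z$ is parallel to $\Gamma$, then $\Pi$ lies below $Z$ and on its right, so $Z$ goes around $C$ in the direction of increasing $x$. Some vertical strip of width $L/2k$ misses all the balls, and $Z$ crosses it from left to right along an arc with $h=1$. By \eqref{Eq:Drift}, $L/2k\le2d/c$, which is false for large $c$.

\medskip
Thus $h\equiv1$. A contractible closed solution cannot lie in $C$, by \eqref{Eq:Drift}. Lemma \ref{L:Free}$(i)$ now gives the bound on the length.
\end{proof}

\subsection{Compactness}

In the rest of this section we fix $R>\rho d$, and $\eps$ as in Lemma \ref{L:NoShort}$(ii)$.

\begin{lemma}\label{L:Doubling}
Consider solutions with bounded pressure. Suppose that two sequences of their arcs converge in $C^1$ to arcs in $\Int\hN$ that touch at an interior point with opposite directions. Then the limit arcs coincide near this point, and lie on a path.
\end{lemma}

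\begin{proof}
Near the point, write the approximating arcs as disjoint graphs, and let $v>0$ be their difference. We claim that
$$v''\le C_1(v+|v'|)$$
for a constant $C_1$. If each arc lies on the left of the other, this follows from \eqref{Eq:Graph} and $\delta\ge0$. Otherwise each lies on the right of the other. Then the right normal from either arc meets the other within distance $O(v)$. So $h=O(v)$ and $\delta=O(v)$ on both, and \eqref{Eq:Graph} gives the claim again.

The limit of $v$ is a nonnegative $C^{1,1}$ function that satisfies the same inequality and has an interior zero. It vanishes identically by the strong maximum principle. The common arc is a limit of convex arcs with both orientations, so it is a path.
\end{proof}

\begin{proposition}\label{P:Compact}
For every $c_1\ge1$, the solutions with $0\le c\le c_1$ and size at most $R$, parametrized at constant speed on $\R/\mathbb Z$, form a compact set in $C^2$. None of them has $c=0$.
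\end{proposition}

\begin{proof}
The last assertion is Lemma \ref{L:NoShort}$(ii)$. Let $\gamma_n$ be a sequence of such solutions.

\medskip
{\it The curves stay away from $\Gamma$.} Suppose that the lowest point of $\gamma_n$ in $C$ has height $y_n\to0$. There $\varphi=0$, because $\Gamma\subset E$. On each of the two legs that rise from this point, $\zeta=\cos\varphi$ satisfies
$$\frac{d\zeta}{dy}=-\frac{M\zeta}{y}-c\,\omega\,h,\qquad 0\le c\,\omega\,h\le c_1\Big(\frac1d+\frac{\zeta^2}{y}\Big).$$
Where $\zeta\ge0$ this gives $d\zeta/dy\le-\zeta/4y$. Where $-1/4c_1\le\zeta\le0$ it gives $d\zeta/dy\ge-c_1/d$. So both legs are graphs over $[y_n,y_*]$, with $y_*=d/8c_1^2$, and
$$-c_1y/d\le\zeta\le(y_n/y)^{1/4}.$$
The horizontal distance between the legs is positive. It equals the sum over both legs of $\int\zeta(1-\zeta^2)^{-1/2}dy$. The positive part of the integrand tends to $0$ in $L^1$, and hence so does the negative part. Along a subsequence, both legs therefore converge to the same vertical segment, with opposite orientations.

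Follow the two legs further by arclength. By Lemma \ref{L:Doubling}, their limits continue to coincide, with opposite directions, as long as they remain in $\Int\hN$. The legs cannot run into each other along $\gamma_n$ during this time, since the limit tangent would then be opposite to itself. We obtain a maximal path that starts on $\Gamma$, does not cross itself, and has size at most $R$. By Lemma \ref{L:NoShort}$(i)$ it ends on $\Gamma$. This contradicts Lemma \ref{L:NoShort}$(ii)$.

\medskip
{\it The lengths are bounded.} The curves lie in a compact subset of $\Int\hN$, and they have bounded curvature. If their lengths were unbounded, Lemma \ref{L:Limit} would give a complete path in this compact set. That path has infinite size by Lemma \ref{L:NoShort}$(i)$, and its arcs are limits of arcs of $\gamma_n$. This contradicts $\size(\gamma_n)\le R$.

\medskip
{\it The limit is embedded.} The curvature bound also keeps the lengths away from $0$, so a subsequence converges in $C^1$ to an immersed curve $\gamma$. At a double point of $\gamma$ the tangent lines agree. If the directions agree too, then $\gamma_n$ has a branch of the opposite direction between the two, because $D$ lies on the left of both. So in any case there are $s,s'$ with $\gamma(s)=\gamma(s')$ and $\gamma'(s)=-\gamma'(s')$. Lemma \ref{L:Doubling} then gives $\gamma(s+t)=\gamma(s'-t)$ for all $t$. Differentiating at $t=(s'-s)/2$ gives $\gamma'=0$, which is impossible.

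Thus $\gamma$ is embedded. By the continuity of $h$ it is a solution, and the convergence is in $C^2$.
\end{proof}

\subsection{The degree}

We use the $S^1$-equivariant degree of \cite{DGJM,IMV}, for free actions. Let $\mathbb X$ be a Banach space with an isometric circle action, and $\Omega\subset\mathbb X\times\R$ an invariant open set on which the action is free. Let $\mathcal K:\Omega\to\mathbb X$ be equivariant, continuous and locally compact. To an isolated compact invariant set of solutions of $z=\mathcal K(z,\ell)$, the degree assigns an integer with the following properties.
\begin{enumerate}
\item[$(a)$] It vanishes for the empty set, and depends only on $\mathcal K$ near the given set.
\item[$(b)$] It is constant along homotopies for which the sets considered form an isolated compact set.
\item[$(c)$] For the periodic problem $z'=\ell X(z)$ of an autonomous equation, it is the Fuller index \cite{Fuller}, up to a fixed sign. For prime orbits, this is the fixed point index of the Poincar\'e map.
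\end{enumerate}

To put \eqref{Eq:Inflation} in this form, embed the unit tangent bundle of $\hN$ in some $\R^m$. Write the points of a tubular neighbourhood as $z=(q,{\bf t},\xi)$, where $\xi$ is the normal coordinate, and let $\mathbb X=C^1(\R/\mathbb Z,\R^m)$. Let $\Omega$ consist of the pairs $(z,\ell)$ with $\ell>0$ for which $q$ is an embedded curve in $\Int\hN$ that bounds a disc on its left, and $q'$ makes an angle less than $\frac12$ with ${\bf t}$. Compute $h$ with the normal to ${\bf t}$.

Let $X_c[z]$ be the vector field along $z$ that moves $q$ in the direction ${\bf t}$, turns ${\bf t}$ at the rate $\lambda_\eps+c\omega h$, and has normal component $-\xi$. The solutions of \eqref{Eq:Inflation}, of length $\ell$, correspond exactly to the solutions of
$$z=\mathcal K_c(z,\ell):=\Big(1+\frac d{ds}\Big)^{-1}\big(z+\ell X_c[z]\big).$$
Locally on $\Omega$ the functions $h$ are uniformly Lipschitz, so $\mathcal K_c$ is locally compact. The circle acts freely on $\Omega$ by shifting the parameter.

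\begin{lemma}\label{L:Degree}
The set of solutions with $c=c_0$ has degree $\pm\chi(\hN)\neq0$.
\end{lemma}

\begin{proof}
By Propositions \ref{P:Large} and \ref{P:Compact} and property $(b)$, we may take $c$ as large as we like, now depending on $\eps$. As in the proof of Lemma \ref{L:Free}$(i)$, the solutions are then small strictly convex ovals, traversed once. On a $C^1$-neighbourhood of such ovals $h\equiv1$. So the degree is the Fuller index of the corresponding orbits of the ordinary differential equation $\kappa=\lambda_\eps+c\,\omega$.

Since $\hN$ has boundary, it carries a unit vector field. Its graph is a cross-section of this equation over $N_1=\hN\setminus\{y<3d/4\text{ in }C\}$, and the first return map moves points by $O(1/c)$. The fixed points of this map are exactly the solutions.

Start from a point of $\partial N_1$. One turn has length of order $1/c$, and the limiting oval closes up. So the displacement, and the change of $\varphi$ modulo $2\pi$, are $O(c^{-2})$. Hence $\Phi$ changes by $O(c^{-3})$. The integral of the right side of \eqref{Eq:Drift} over one turn is negative and of exact order $c^{-2}$. Therefore the displacement has negative $x$-component all along $\partial N_1$. By the Poincar\'e--Hopf theorem, the fixed point index is $\chi(N_1)=\chi(\hN)$.
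\end{proof}

\begin{proposition}\label{P:Continuum}
There is a $C^2$-connected set of solutions with $0<c\le c_0$ that contains a curve of length less than $\rho d$ and a curve of size $R$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the compact set of solutions with $0\le c\le c_0$ and size at most $R$. By Proposition \ref{P:Large}, its closed subsets $\{c=c_0\}$ and $\{\size=R\}$ are disjoint. Suppose that no connected subset of $\mathcal Z$ meets both. Then some open and closed subset $\mathcal Z'\subset\mathcal Z$ contains the first and misses the second. It is invariant, and it is isolated among all solutions with $0\le c\le c_0$. It has no point with $c=0$. By $(a)$ and $(b)$ the degree at $c_0$ is zero, contrary to Lemma \ref{L:Degree}.
\end{proof}

\section{Proof of the main theorem}\label{S:Proof}

Assume \eqref{H}. Choose $\eps_n\to0$ such that Lemma \ref{L:NoShort}$(ii)$ holds with $R=n$. Proposition \ref{P:Continuum} gives connected sets $\mathcal Z_n$ of solutions with $0<c\le c_0$. Each contains a curve of length less than $\rho d$ and a curve $\gamma_n$ of size $n$.

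The constant $c_0$ does not depend on $\eps_n$, so the curvatures of all these curves are locally uniformly bounded in $\Int N$. The length of $\gamma_n$ in the support of $\vartheta$ tends to infinity. After passing to a subsequence, Lemmas \ref{L:Limit} and \ref{L:Lamination} give a lamination $\Lambda\subset\Int N$.

Fix a compact neighbourhood $\mathcal N\subset\Int N$ of $\Lambda$. For large $n$ we have $\lambda_{\eps_n}=\lambda$ on $\mathcal N$. Moreover, the curves of $\mathcal Z_n$ satisfy $0<\kappa-\lambda\le c_0/w<K$ there, for a constant $K$ independent of $n$. So $\mathcal Z_n$ lies in the component of $\gamma_n$ in $\mathcal C$. By Proposition \ref{P:Pinning} with $T=\rho d$, all curves of $\mathcal Z_n$ have length greater than $\rho d$ when $n$ is large. This is a contradiction, and Theorem \ref{T:Main} is proved. \qed

\begin{remark}
Reversibility is used throughout, most directly in \eqref{Eq:Graph}. On a leaf with $\mu\ne0$ the form $\hat{\mathcal B}_\mu$ of \cite{BM} also has a part independent of the momenta, and time reversal exchanges the leaves $\mu$ and $-\mu$. We prove nothing about these leaves. Note also that our orbits are periodic in the reduced space. The corresponding motions on $Q$ close up modulo the action of $G$.
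\end{remark}

\section{Examples}\label{S:Examples}

\subsection{A potential well without brake orbits}\label{Ss:Well}

Let $Q=\{q\in\R^2:|q|<1\}\times\R$, with $G=\R$ translating the last coordinate $z$. Put $A=\dot z+\frac12(q_1\dot q_2-q_2\dot q_1)$, and consider the constraint $A=0$ and the Lagrangian
$$\mathcal L=\tfrac12|\dot q|^2-\langle q,\dot q\rangle A+\tfrac12A^2-\tfrac12|q|^2 .$$
The kinetic energy is positive definite, and this is a $G$-Chaplygin system. If $\mathbb J$ denotes the rotation by $\pi/2$, the reduced equation is
$$\ddot q=-q+\langle q,\dot q\rangle\,\mathbb J\dot q .$$
For $0<e<\frac12$ the Hill region is a disc. The angular momentum satisfies
$$\frac{d}{dt}(q_1\dot q_2-q_2\dot q_1)=\langle q,\dot q\rangle^2 .$$
Hence $|q|$ is constant on every periodic orbit, and the equation then forces $|q|^2=|\dot q|^2=e$. Each of these levels therefore has exactly one periodic orbit up to time reversal, and it has no brake orbit.

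So Seifert's theorem in its original form fails for Chaplygin systems, and the number of orbits in Theorem \ref{T:Main} cannot be increased.

\subsection{The role of the boundary}\label{Ss:Torus}

On the flat torus take $V=0$ and $F(q,v)=\langle Y,\mathbb Jv\rangle\,\mathbb Jv$, where $Y$ is a constant vector of irrational slope. When $|Y|<1$ this is the reduction of a Chaplygin system, constructed as above with $A$ a connection on a circle bundle whose curvature is the area form.

The speed is constant, and $\frac d{dt}\langle Y,\dot q\rangle=\langle Y,\mathbb J\dot q\rangle^2$. A periodic orbit would thus be a closed line parallel to $Y$. So no positive energy level has a periodic orbit.

Now add any nonconstant potential. By Theorem \ref{T:Main}, every regular level between its minimum and its maximum carries a periodic orbit, however small the excluded region $\{V>e\}$ is.

\subsection{A heavy convex body rolling without slipping or spinning}

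Consider a smooth rigid body with positive Gauss curvature and arbitrary mass distribution. It rolls on a horizontal plane under gravity, without slipping and without spinning about the vertical. This is a Chaplygin system with $G=SE(2)$. Its shape space is the sphere of vertical directions in the body, and $V$ is proportional to the height of the centre of mass. In general it has no invariant measure, and its dynamics can include attractors \cite{BMB}.

By Theorem \ref{T:Main}, for every regular value $e$ of $V$ between $\min V$ and $\max V$, each component of the energy level contains a motion that is periodic up to a motion of the plane. The contact point either traces a simple closed curve on the surface of the body, or moves back and forth along a simple arc. No symmetry of the shape or of the inertia tensor is needed.

\end{document}
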